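# The Value of All-Pay Bidding Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an all-pay bidding game, two players with fixed budgets repeatedly bid for the right to move a token on a graph, and both pay their bids. Avni, Ibsen-Jensen and Tkadlec asked whether these games have a value, whether the value can be continuous in the budget ratio, and whether games beyond "win twice in a row" can be solved exactly. We answer all three questions. Every two-target game has a value at every ratio. So does every weighted reachability game that meets a condition on infinite plays, and this condition cannot be dropped. For every bounded Borel objective, the value exists at all but countably many ratios. We give a formula for the largest jump of the value, which characterizes continuity. We approximate the value on arbitrary graphs, for reachability, parity and mean-payoff objectives. Finally, we solve "win $n$ times in a row" for every $n$.

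## 1. Model and results

### 1.1 The game

The game is played on a finite directed graph with vertex set $Q$, in which every vertex has a successor. Players 1 and 2 have real budgets $x$ and $y$. In each round they simultaneously choose actions $(a,u)$ and $(b,u')$. An action consists of a nonnegative bid, at most the player's remaining budget, and a nominated successor of the current vertex. The actions are announced, both bids are paid to the bank, and the token moves to the higher bidder's nominee.

Under the *standard rule* of [1], Player 1 wins ties. We use this rule unless we say otherwise. A general *tie rule* gives one player priority in each round, with a probability that may depend measurably on earlier rounds. The priority is announced together with the actions.

A strategy is a Borel function of the history and of a private random seed. A payoff is a Borel function $\varphi:Q^\omega\to[0,1]$ of the token's path. For a start at $v$, put

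$$\underline{\mathrm{val}}_\varphi(v;x,y)=\sup_\sigma\inf_\tau \mathbb E\varphi,\qquad \overline{\mathrm{val}}_\varphi(v;x,y)=\inf_\tau\sup_\sigma \mathbb E\varphi .$$

The *value exists* if these are equal. Both are nondecreasing in $x$, nonincreasing in $y$, and unchanged when both budgets are scaled. We assume $y>0$ and call $r=x/y$ the *ratio*. Define

$$V_\varphi(v,r)=\inf_{r'>r}\underline{\mathrm{val}}_\varphi(v;r',1).$$

This function is nondecreasing and right-continuous in $r$. We write $V^-_\varphi(v,r)$ for its left limit, and usually omit $\varphi$.

A *leaf* is a vertex whose only successor is itself. In a *reachability game*, every vertex has a path to a leaf, and a play that reaches the leaf $\ell$ pays its weight $w(\ell)\in[0,1]$. Plays that reach no leaf are *non-terminating*, and their payoff is an arbitrary Borel function. Let $m(v)$ and $M(v)$ be the least and greatest weights of leaves reachable from $v$.

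A *two-target game*, called qualitative in [1], has exactly two leaves, of weights 0 and 1, and both are reachable from every other vertex. In the two-target game $\mathrm{WnR}(n)$, Player 1 must win the first $n$ auctions.

### 1.2 Previous results

Lazarus, Loeb, Propp, Stromquist and Ullman [5] developed the theory of first-price bidding and left even $\mathrm{WnR}(2)$ open for all-pay bidding.

Avni, Ibsen-Jensen and Tkadlec [1] solved $\mathrm{WnR}(2)$ and showed that $\mathrm{WnR}(3)$ can require infinite support. They found the thresholds for winning surely. They also gave an approximation scheme for acyclic graphs, whose rounding argument implicitly yields a value at all but countably many ratios on such graphs. They left the existence of the value as "the basic question".

Avni, Jecker and Žikelić [2] solved parity and mean-payoff games on strongly connected graphs. They restated the existence problem and identified reachability as the obstacle to general graphs. They also noted experimental hints that the value of $\mathrm{WnR}(3)$ is continuous.

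The recent paper [4] treats bounded horizons and pure strategies, for which all-pay games are not determined. I know of no earlier answer to the three questions of [1], and of no algorithm that approximates reachability values on graphs with cycles.

### 1.3 New results

**Theorem 1 (existence).** Consider a reachability game.

(a) The function $V$ does not depend on the payoff of non-terminating plays.

(b) Suppose that

$$\text{every non-terminating play pays at least } m(v) \text{ for each vertex } v \text{ that it visits.}\tag{$\star$}$$

Then the value exists at every vertex and every ratio, and equals $V$. In particular, this holds in every two-target game, however non-terminating plays are scored.

(c) There is a five-vertex reachability game, in which non-terminating plays pay 0, that has no value at ratio 1.

**Theorem 2 (Borel objectives).** For every graph, Borel payoff, tie rule and ratio $r=x/y>0$,

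$$V^-(v,r)\le \underline{\mathrm{val}}(v;x,y)\le\overline{\mathrm{val}}(v;x,y)\le V(v,r).$$

The last inequality also holds at $r=0$. Hence, outside a countable set of ratios, the value exists and does not depend on the tie rule.

For a vertex $v$ of a reachability game, let $\alpha_v=\max_u m(u)$ and $\beta_v=\min_u M(u)$, where $u$ ranges over the successors of $v$.

**Theorem 3 (jumps).** In every reachability game,

$$\max_{v,\ r>0}\big(V(v,r)-V^-(v,r)\big)=\max_v\,(\alpha_v-\beta_v).$$

In particular, the value of a two-target game is continuous in the ratio at all vertices if and only if no vertex has both targets as successors.

For example, tug-of-war on a path, with the targets at its ends and at least two inner vertices, has a continuous value.

**Theorem 4 (computation).** Consider a reachability game in which every vertex has a path of length at most $k$ to a leaf, where $k\geq1$. Given rational $r\ge0$ and $\varepsilon\in(0,\frac12)$, one can compute a number $c$ with

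$$V(v,r)-\varepsilon\le c\le V(v,r+\varepsilon)+\varepsilon$$

in time $(|Q|/\varepsilon)^{O(k)}$ times a polynomial in the input length. Such a $c$ is also computable for parity and mean-payoff games on arbitrary graphs.

**Theorem 5 (win $n$ in a row).** Let $F_n(r)$ be the value of $\mathrm{WnR}(n)$, regarded as a distribution function, and let $F_n^-$ be its left limit. Then $F_1(r)=\mathbf 1[r\ge1]$. For $n\ge2$ we have $F_n=0$ on $[0,1]$ and, for every $T>0$,

$$\frac1{F_n(1+1/T)}=\mathbb E\sum_{i:\ t_i>0}\frac1{F^-_{n-1}(1+1/t_i)} .$$

Here $t_0=T$ and $t_{i+1}=R_it_i-1$, where $R_i$ is drawn from $F_{n-1}$ conditioned on $R_i<1+1/t_i$. The chain stops when $t_i\le0$.

Moreover, the support of $dF_n$ contains no infinite strictly increasing sequence. So $F_n$ increases only by jumps, and the continuity suggested by the experiments on $\mathrm{WnR}(3)$ fails.

## 2. Rounding, and the proof of Theorem 2

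We extend the rounding idea of [1]. Fix numbers $\delta_t>0$ with $\sum_t\delta_t\le\varepsilon$. In the *grid game*, bids in round $t$ must be multiples of $\delta_t$, and Player 1 wins ties.

**Lemma 6.** Under any tie rule, either player can simulate a grid strategy in the real game, so that the real and simulated paths coincide. The opponent's simulated bids never exceed the real ones. Player 1 needs at most $\varepsilon$ extra budget for this, and Player 2 needs none.

*Proof.* When Player 1's grid strategy prescribes $(a,u)$, he plays $(a+\delta_t,u)$. He records the opponent's action $(b,u')$ as $(b',u')$, where $b'$ is the least grid point such that $b'+\delta_t$ beats $b$ under the announced priority. Then $b'\le b$, and he wins the real auction exactly when $a\ge b'$.

Player 2 plays her grid actions, except that with a bid of 0 she nominates a fixed successor $u_0$ of the current vertex. This is harmless, since her zero bids never win in the grid game. She records the opponent's action $(a,u)$ as $(a',u)$, where $a'$ is the greatest grid point that $a$ beats under the announced priority. There is no such point only if $a=0$ and she has priority, in which case she records $(0,u_0)$. In all cases the real and simulated moves agree.

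In both simulations the recorded actions form a legal grid strategy of the opponent, who can draw the priorities from a private seed. ∎

Martin's theorem [6] states that an infinite zero-sum game with simultaneous, publicly observed moves has a value if the action sets at each history are finite and the payoff is bounded and Borel. (See also [3] for this formulation.) So the grid game has a value $\Gamma(v;x,y)$, and Lemma 6 gives

$$\overline{\mathrm{val}}(v;x,y)\le\Gamma(v;x,y)\le\underline{\mathrm{val}}(v;x+\varepsilon,y).\tag{1}$$

The two ends of (1) may use different tie rules.

Take the standard rule on the right and let $\varepsilon\downarrow0$. This gives the upper bound of Theorem 2. For the lower bound, let $r'<r''<r$ and take the standard rule on the left. Then

$$V(v,r')\le\overline{\mathrm{val}}(v;r''y,y)\le\underline{\mathrm{val}}(v;x,y).$$

Now let $r'\uparrow r$. A monotone function has only countably many jumps, so Theorem 2 follows. ∎

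## 3. A poor outsider can end the game

To compare different payoffs for non-terminating plays, we add a third bidder with a tiny budget. Each player regards this outsider as part of the opponent.

**Lemma 7.** Suppose that $Z\subseteq Q$ can be reached from every vertex in at most $k\ge1$ steps. Let $\varepsilon>0$, let $h$ be a positive integer, and put

$$q=\lceil (x+y)kh^3/\varepsilon\rceil,\qquad N=khq^k.$$

If $\varphi\le\psi$ on all paths that visit $Z$ within $N$ rounds, then

$$\underline{\mathrm{val}}_\varphi(v;x,y+\varepsilon)\le\overline{\mathrm{val}}_\psi(v;x+\varepsilon,y)+3/h.$$

*Proof.* Let $\sigma$ be a strategy of Player 1 with budget $x$, and $\tau$ a strategy of Player 2 with budget $y$. We run an all-pay game between $\sigma$, $\tau$ and an outsider with budget $\varepsilon$. Priority in ties goes first to Player 1, then to the outsider, then to Player 2.

After each round, $\sigma$ is told that its opponent played the stronger of the actions of the outsider and Player 2. Likewise, $\tau$ is told that its opponent played the stronger of the actions of Player 1 and the outsider.

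A single opponent with budget $y+\varepsilon$ can simulate the outsider and $\tau$ together. A single opponent with budget $x+\varepsilon$ can simulate $\sigma$ and the outsider together. So the same random path is an outcome of $\sigma$ in the game on the left and of $\tau$ in the game on the right. It suffices to make this path visit $Z$ within $N$ rounds with probability at least $1-3/h$, since then $\mathbb E\varphi\le\mathbb E\psi+3/h$.

Split the first $N$ rounds into $hq^k$ blocks of length $k$, and put $\delta=\varepsilon/(hN)$. For each block $i$, the outsider secretly draws an independent level $\ell_i\in\{0,\dots,k\}$ with $\mathbb P(\ell_i\ge j)=q^{-j}$ for $0\le j\le k$. In round $j$ of block $i$, he plans to bid $\delta q^j$ if $\ell_i\ge j$, and 0 otherwise. He bids 0 if he cannot afford the planned bid, and also after round $N$. Outside $Z$, he nominates the next vertex on a shortest path to $Z$.

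We bound the probabilities of three events.

*His planned spending exceeds $\varepsilon$.* Its expectation is $N\delta=\varepsilon/h$, so this has probability at most $1/h$.

*No block has level $k$.* This has probability $(1-q^{-k})^{hq^k}\le e^{-h}\le1/h$.

*In some block of level $k$, a player matches or exceeds his planned bid.* Let $s_{ij}$ be the sum of the two players' bids in round $j$ of block $i$. It is determined by the players' seeds, the earlier levels and $\min(\ell_i,j-1)$. Therefore

$$\mathbb P(\ell_i=k,\ s_{ij}\ge\delta q^j)=q^{-(k-j+1)}\,\mathbb P(\ell_i\ge j-1,\ s_{ij}\ge\delta q^j)\le\frac{\mathbb E s_{ij}}{\delta q^{k+1}}.$$

Since $\sum_{i,j}s_{ij}\le x+y$, the event has probability at most

$$\frac{x+y}{\delta q^{k+1}}=\frac{(x+y)kh^2}{\varepsilon q}\le\frac1h .$$

If none of the three events occurs, the outsider wins $k$ consecutive auctions, and the path visits $Z$. ∎

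**Proof of Theorem 1(a).** Let $Z$ be the set of leaves, and let $\varphi$ and $\psi$ agree on terminating plays. Letting $h\to\infty$ in Lemma 7 and applying Theorem 2 gives

$$\underline{\mathrm{val}}_\varphi(v;r+\varepsilon,1)\le V_\psi\Big(v,\frac{r+2\varepsilon}{1-\varepsilon}\Big).$$

As $\varepsilon\downarrow0$, we obtain $V_\varphi\le V_\psi$. Exchanging $\varphi$ and $\psi$ gives equality. ∎

## 4. The first round

In Sections 4–6 we fix a reachability game. The function $m$ is nondecreasing along paths, so we may define the payoff

$$\varphi_0(v_0v_1\dots)=\lim_t m(v_t).$$

It equals $w(\ell)$ on plays that reach a leaf $\ell$, and it is unaffected by deleting a prefix of the play. Condition $(\star)$ says exactly that $\varphi\ge\varphi_0$.

By Theorem 1(a), we may study $V$ using $\varphi_0$. Put $L(v,r)=\underline{\mathrm{val}}_{\varphi_0}(v;r,1)$. Theorem 2 gives

$$V^-\le L\le V.$$

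All three functions lie between $m(v)$ and $M(v)$. They equal $m(v)$ for $r<1/|Q|$ and $M(v)$ for $r>|Q|$, because one player can then win $|Q|$ auctions in a row. We extend them to $r=0$ and $r=\infty$ by these constants.

We will use the following observation. Suppose that the first round leads to vertex $v'$ and ratio $\rho$. For every $\eta>0$, Player 1 can then secure $L(v',\rho)-\eta$. If Player 2 has money left, she can hold the payoff to $V(v',\rho)+\eta$. If she has none, Player 1 secures $M(v')$.

These continuations can be chosen measurably, because countably many strategies suffice, up to scaling. Player 2 rounds $\rho$ up to a nearby rational, using the right-continuity of $V$. Player 1 rounds $\rho$ down to a nearby rational, except at the countably many discontinuities of $L$.

For budgets $(r,1)$ and actions $(a,u)$, $(b,u')$, write

$$v'=\begin{cases}u&\text{if } a\ge b,\\u'&\text{if }a<b,\end{cases}\qquad \rho=\frac{r-a}{1-b}.$$

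When $b=1$, we set $\rho=\infty$ if $a<r$, and $\rho=0$ if $a=r$.

**Lemma 8.** For every non-leaf $v$ and every $0<r<\infty$, there is a distribution $\mu$ on actions $(a,u)$ with $a\le\min(r,1)$ such that, for every successor $u'$ of $v$,

$$\int V(u,r-a)\,d\mu\ge V(v,r),\tag{A}$$

$$\int V^-(v',\rho)\,d\mu\ge V(v,r)\qquad\text{for }0<b\le1,\tag{B}$$

$$\int\big(\mathbf 1_{a>b}V(u,\rho)+\mathbf 1_{a\le b}V(u',\rho)\big)\,d\mu\ge V(v,r)\qquad\text{for }0\le b<1.\tag{C}$$

The key is (B): against a positive bid, Player 1 obtains $V(v,r)$ even if he loses every jump of the continuation value.

*Proof.* Take $r_j>r$ with $r_j\downarrow r$. With budget $r_j$, Player 1 has a strategy that guarantees $V(v,r)-1/j$. Let $\mu_j$ be the law of its first action. Player 2 may play any $(b,u')$ with $b<1$ and then continue nearly optimally. Hence

$$\int V\Big(v',\frac{r_j-a}{1-b}\Big)\,d\mu_j\ge V(v,r)-\frac1j .$$

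Replacing $a$ by $\min(a,1)$ preserves these inequalities. After doing so, pass to a subsequence along which $\mu_j$ converges weakly to some $\mu$.

Each $V(u,\cdot)$ is upper semicontinuous. So the integrand, as a function of $(r_j,a,u)$, is upper semicontinuous wherever $a\ne b$. If $b=0$, it is upper semicontinuous everywhere. The portmanteau theorem gives

$$\int V(v',\rho)\,d\mu\ge V(v,r)\tag{2}$$

for $b=0$, and for every $b\in(0,1)$ with $\mu(a=b)=0$.

The case $b=0$ is (A). For (B), apply (2) along bids that increase to $b$ and are not atoms of $a$. The ratio increases strictly to $\rho$ if $a<r$, and is constantly 0 if $a=r$. So the integrand tends to $V^-(v',\rho)$, and bounded convergence applies. For (C), use such bids decreasing to $b$, together with right-continuity. ∎

## 5. Existence at every ratio

This section and the next use maximum principles, in the spirit of the uniqueness arguments for Richman games and tug-of-war [5, 7].

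**Proof of Theorem 1(b).** Under $(\star)$ we have $L\le\underline{\mathrm{val}}_\varphi\le\overline{\mathrm{val}}_\varphi\le V$. So it suffices to show that $D=V-L$ vanishes.

Suppose that it does not. We have $0\le D\le V-V^-$, and the jumps of each $V(v,\cdot)$ sum to at most 1. Hence $D$ has a maximum $d>0$, attained at only finitely many pairs. Let $r$ be the least ratio in such a pair, and let $v$ be any vertex with $D(v,r)=d$. Then $0<r<\infty$, and $v$ is not a leaf.

Let Player 1 open with the distribution $\mu$ of Lemma 8. By (B) and $L\ge V^-$, his expected continuation guarantee against any positive bid is at least $V(v,r)$. Against the bid 0, it is $\int L(u,r-a)\,d\mu$. Thus

$$L(v,r)\ge\min\Big\{V(v,r),\ \int L(u,r-a)\,d\mu\Big\}.$$

Since $L(v,r)<V(v,r)$, the minimum is the integral. Combining this with (A) gives

$$d\le\int D(u,r-a)\,d\mu .$$

So $D(u,r-a)=d$ almost surely. By the minimality of $r$, we have $a=0$ almost surely. Now (C) with $b=0$ gives

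$$V(u,r)\ge V(v,r)\quad\text{for every successor } u \text{ of } v.\tag{3}$$

Fix any successor $u$, and let Player 1 instead open with the pure action $(0,u)$. Against $(b,u')$ with $b>0$, the new ratio exceeds $r$. His continuation guarantee is then at least $V(u',r)\ge V(v,r)$. Against $b=0$, it is $L(u,r)$. As before, it follows that $L(v,r)\ge L(u,r)$. Together with (3), this gives $D(u,r)\ge d$.

The nonempty set $\{v:D(v,r)=d\}$ is therefore closed under taking successors. So it contains a leaf. But $D=0$ at leaves, a contradiction. ∎

**Proof of Theorem 1(c).** The example is in the spirit of Sion and Wolfe's game without a value [8]. Take leaves $\ell_0,\ell_{1/2},\ell_1$, with weights given by their indices, and two further vertices with successors

$$s\to\{\ell_0,u\},\qquad u\to\{u,\ell_{1/2},\ell_1\}.$$

Staying at $u$ forever pays 0. Start at $s$ with budgets $(1,1)$.

Fix a strategy of Player 1. Player 2 bids $1-\eta$ and nominates $\ell_0$. If $a<1-\eta$, the payoff is 0. If $a=1$, Player 1 has no money left, and Player 2 can keep the token at $u$ with a summable sequence of positive bids. So the expected payoff is at most $\mathbb P(1-\eta\le a<1)$, which tends to 0 with $\eta$. The lower value is 0.

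Now fix a strategy of Player 2, and let $p$ be the probability that her first bid is 1. By playing $(1,u)$, Player 1 obtains at least $p$, since he controls the token once both budgets are 0. By playing $(1-\eta,u)$, he reaches $u$ with a positive budget, with probability tending to $1-p$. From there he can secure arbitrarily close to $m(u)=\frac12$, by Theorems 1(a) and 2. The upper value is therefore at least

$$\min_p\max\{p,(1-p)/2\}=\tfrac13. \qquad ∎$$

## 6. Proof of Theorem 3

Put $J=V-V^-$. As in Section 5, $J$ attains its maximum, which we call $d$. Put $\Delta=\max_v(\alpha_v-\beta_v)$. Since $\alpha_v=\beta_v$ at leaves, $\Delta\ge0$.

**Duality.** Exchange the players and replace the payoff by its complement $1-\varphi$. The function $V^*$ of this dual game satisfies

$$V^*(v,r)=1-V^-(v,1/r).$$

Indeed, by Theorem 2 the two sides agree outside a countable set, and both are right-continuous. Duality preserves $\Delta$ and moves a jump at $r$ to an equal jump at $1/r$.

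Apply (C) to the dual game at ratio $1/r$ and rescale the budgets. For every non-leaf $v$, we obtain a distribution $\nu$ on Player 2's actions such that

$$\int V^-(v',\rho)\,d\nu\le V^-(v,r)\quad\text{for every action }(a,u)\text{ with }0\le a<r.\tag{4}$$

**Ratio 1.** Apply (B) with $r=b=1$ and a successor $u'$ with $M(u')=\beta_v$. The integrand is $m(u)\le\alpha_v$ when $a=1$, and $\beta_v$ when $a<1$. This bound and its dual give

$$\min(\alpha_v,\beta_v)\le V^-(v,1)\le V(v,1)\le\max(\alpha_v,\beta_v).\tag{5}$$

By bidding everything, Player 1 secures $\alpha_v$ at ratio 1. So $V(v,1)\ge\alpha_v$, and dually $V^-(v,1)\le\beta_v$. Hence $J(v,1)=\alpha_v-\beta_v$ whenever $\alpha_v\ge\beta_v$. This proves $d\ge\Delta$.

**No larger jump exists.** Suppose that $d>\Delta$. By duality we may assume that $J(v,r)=d$ for some $v$ and some $r\ge1$. Then $v$ is not a leaf. Take $\mu$ from Lemma 8 and $\nu$ as above.

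We first check that (4) holds for every $a\in[0,1]$. Only the case $a=r=1$ is in question. In that case $\alpha_v<\beta_v$, since otherwise $J(v,1)\le\Delta$. So (5) gives $V^-(v,1)\ge\alpha_v$, while the integrand in (4) is $m(u)\le\alpha_v$.

We can therefore integrate (4) against $\mu$ and exchange the order of integration. For $b>0$, the inner integral is at least $V(v,r)$, by (B). For $b=0$, it is at least $V(v,r)-d$, by (A). Hence

$$V(v,r)-d=V^-(v,r)\ge V(v,r)-d\,\nu(b=0).$$

So $\nu(b=0)=1$. Now (4) with $a=0$ gives

$$V^-(u,r)\le V^-(v,r)\quad\text{for every successor }u.\tag{6}$$

It follows that $V(u,r)\le V^-(u,r)+d\le V(v,r)$. For $a>0$, it also follows that $V(u,r-a)\le V^-(u,r)\le V(v,r)-d$. So (A) forces $\mu(a=0)=1$.

Then (C) with $b=0$ gives $V(u,r)\ge V(v,r)$ for every successor $u$. Together with (6), this yields $J(u,r)=d$ for every successor $u$. Repeating the argument along a path to a leaf gives a contradiction. Thus $d=\Delta$.

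In a two-target game, $\alpha_v>\beta_v$ holds exactly when both targets are successors of $v$. ∎

## 7. Proof of Theorem 4

We prove a more general reduction. Let $\varphi$ be a payoff that is unaffected by deleting a prefix of the play. Let $Z$ be reachable from every vertex in at most $k$ steps. Suppose that for $z\in Z$ and rational $\rho>0$ we can compute a number $H(z,\rho)$ with

$$V^-(z,\rho)\le H(z,\rho)\le V(z,\rho).$$

Put $\gamma=\varepsilon/(4r+8)$ and $h=\lceil6/\varepsilon\rceil$. Let $N$ be given by Lemma 7 for $x=r+\gamma$, $y=1-\gamma$ and outsider budget $\gamma$. Let $\psi$ equal $\varphi$ on paths that visit $Z$ within $N$ rounds, and 0 on all other paths.

Consider the $N$-round grid game with mesh $\gamma/N$ and budgets $(r+2\gamma,\,1-2\gamma)$. Stop it at the first visit to a vertex $z\in Z$. If the remaining budgets are then $x'$ and $y'$, pay

$$H\Big(z,\frac{x'+\gamma}{y'+\gamma}\Big).$$

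Pay 0 if $Z$ is not visited. Let $\Gamma$ be the value of this finite game.

Give Player 2 an extra $\gamma$, and let her simulate an optimal strategy by Lemma 6. On reaching $z$, she has $y'+\gamma$ and her opponent has at most $x'$. The real ratio is strictly below the argument of $H$. By Theorem 2, she can hold the continuation to the terminal payoff, up to an arbitrarily small error.

Similarly, give Player 1 an extra $2\gamma$. On reaching $z$, he has at least $x'+\gamma$ against at most $y'$. So he can secure the terminal payoff, up to an arbitrarily small error. Therefore

$$\overline{\mathrm{val}}_\psi(v;r+2\gamma,1-\gamma)\le\Gamma\le\underline{\mathrm{val}}_\psi(v;r+4\gamma,1-2\gamma).$$

By Lemma 7, the left side is at least $V_\varphi(v,r)-\varepsilon/2$. The right side is at most $V_\varphi(v,r+\varepsilon)$, because $\psi\le\varphi$ and $(r+4\gamma)/(1-2\gamma)\le r+\varepsilon$.

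A state of the finite game consists of a round number, a vertex and two grid budgets. Backward induction solves one matrix game per state by linear programming. Rounding each result to accuracy $\varepsilon/(2N+2)$ computes $\Gamma$ to within $\varepsilon/2$. The running time, apart from evaluating $H$, is polynomial in the input length, $r$, $1/\varepsilon$ and $N$.

*Reachability.* Let $Z$ be the set of leaves and $H=w$. For $r>|Q|$, output $M(v)$. Otherwise $N=(|Q|/\varepsilon)^{O(k)}$, as required.

*Parity and mean payoff.* Let $Z$ be the union of the bottom strongly connected components. The results of [2] supply $H$ on each component:

- For parity, the player favored by the highest priority wins almost surely at every positive finite ratio.
- For mean payoff, with weights scaled to $[0,1]$, let $H(z,\rho)$ be the value of the finite stochastic game in which Player 1 moves with probability $p$ in each round, and Player 2 moves otherwise. Here $p=\rho/2$ for $\rho\le1$ and $p=1-1/(2\rho)$ for $\rho\ge1$. Each player can guarantee this value, up to any positive error, with any budget surplus.

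In both cases $H$ is computable, and Theorem 2 gives $V^-\le H\le V$. ∎

Running the algorithm at $r-\varepsilon$ and at $r$ gives certified lower and upper bounds on $V(v,r)$. At a point of continuity both converge to it. So in the continuous games of Theorem 3, the value is computable at every rational ratio with no slack in the budget.

## 8. Proof of Theorem 5

The proof turns the "sweeping" idea of [1] into an exact equation. We use induction on $n$, and include in the hypothesis that $F_n$ is positive on $(1,\infty)$. The case $n=1$ is clear.

Let $n\ge2$ and $F=F_{n-1}$. Let $R$ have distribution function $F$, so that $1\le R\le n-1$. Inequality (5) gives $F_n(1)=0$.

**A covering problem.** Take budgets $(T+1,T)$. Player 1 gains nothing by bidding more than $T$, so write the bids as $T-s$ and $T-t$ with $s,t\in[0,T]$. By Theorem 1(b), the continuation value is

$$\mathbf 1[s\le t]\,F\Big(\frac{s+1}t\Big)=\mathbb P(Rt-1\le s\le t).$$

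Say that a finite measure $\lambda$ on $[0,T]$ *covers* $[0,T]$ if

$$\mathbb E\,\lambda([Rt-1,t])\ge1\quad\text{for all }t\in[0,T].$$

An interval whose left endpoint exceeds its right endpoint is empty. A distribution $\mu$ of $s$ guarantees $g>0$ exactly when $\mu/g$ covers. So

$$W(T):=1/F_n(1+1/T)$$

is the infimum of the total masses of covering measures.

Placing mass $1/F(1+\frac1{2T})$ at every multiple of $\frac12$ in $[0,T]$ gives a cover. Hence $W(T)<\infty$, and $F_n$ is positive on $(1,\infty)$.

Set $W=0$ on $(-\infty,0]$. Then $W$ is nondecreasing and left-continuous, and $W\ge1$ on $(0,\infty)$.

**The equation.** We claim that for every $T>0$,

$$\mathbb E\big(W(T)-W(RT-1)\big)^+=1.\tag{7}$$

Let $\lambda$ cover $[0,T]$, with total mass $c$. For $0<s\le T$, its restriction to $[0,s]$ covers $[0,s]$, so $\lambda([0,s])\ge W(s)$. By left-continuity, $\lambda((-\infty,s))\ge W(s)$ for all $s\le T$. The covering condition at $t=T$ now gives $\mathbb E(c-W(RT-1))^+\ge1$. Letting $c$ tend to $W(T)$ proves "$\ge$" in (7), for every $T>0$.

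Conversely, take any $c\le W(T)$ with $\mathbb E(c-W(RT-1))^+\ge1$. Then $c\ge1$. Define a measure on $[0,T]$ of total mass $c$ by

$$\lambda((-\infty,s))=\min(W(s),c).\tag{8}$$

It has an atom of mass at least 1 at 0, so the covering condition holds at $t=0$. For $0<t\le T$,

$$\lambda([Rt-1,t])\ge\big(\min(W(t),c)-W(Rt-1)\big)^+.$$

If $W(t)\le c$, the right side has expectation at least 1, by the half of (7) already proved. If $W(t)>c$, the same follows from the choice of $c$, since $W(Rt-1)\le W(RT-1)$. So $\lambda$ covers, and hence $c=W(T)$.

If the left side of (7) exceeded 1, some $c<W(T)$ would qualify. This proves (7). It also shows that the measure (8) with $c=W(T)$, once normalized, is an optimal distribution for the first bid $T-s$.

**The formula.** Since $W$ is nondecreasing, (7) can be rewritten as

$$F^-(1+1/t)\,W(t)=1+\mathbb E\big[W(Rt-1);\ R<1+1/t\big].\tag{9}$$

Divide by $F^-(1+1/t)>0$ and iterate along the chain $(t_i)$. The chain decreases. At each step it decreases by at least $\frac12$ with probability at least $F(1+\frac1{2T})>0$, so it stops almost surely. Since $W(t_i)\le W(T)$, the remainder term tends to 0. This gives the stated formula.

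**The support.** Let $S$ and $\Sigma$ be the supports of $dF$ and $dW$. By induction, $S$ has no infinite strictly increasing sequence, so each nonempty subset of $S$ has a maximum. Also $1\in S$. It suffices to show that $\Sigma$ has no infinite strictly decreasing sequence.

Suppose that it has one. Let $T\ge0$ be the infimum of the limits of such sequences. Since $\Sigma$ is closed, $T$ is itself such a limit. Put

$$\rho_0=\max\{\rho\in S:\rho T-1<T\}.$$

For all $t>T$ close enough to $T$, equation (9) reads

$$F(\rho_0)W(t)=1+\mathbb E[W(Rt-1);\ R\le\rho_0].$$

The function $W$ is nonconstant on every interval $(T,T+\eta)$. So there are numbers $T_j$ strictly decreasing to $T$, and points $\rho_j\in S$ with $\rho_j\le\rho_0$, such that $\rho_jT_j-1\in\Sigma$.

By the induction hypothesis, we can pass to a subsequence along which $\rho_j$ is nonincreasing. Then $\rho_jT_j-1$ is a strictly decreasing sequence in $\Sigma$. Its limit is at most $\rho_0T-1<T$, contradicting the choice of $T$.

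Thus the support of $dF_n$ has no infinite strictly increasing sequence. Such a set of reals is countable, so $dF_n$ is purely atomic. ∎

**Examples.** For $n=2$ we have $R=1$, so $W(T)=\lceil T\rceil$. This recovers the solution in [1], up to the endpoints of the steps. With ties won by Player 1, each step includes its left endpoint: at $r=2$, for instance, he wins by bidding 1 twice.

For $n=3$, the variable $R$ equals $1+1/j$ with probability $1/(j(j+1))$. Equation (9) gives:

| $r$ | $[3,\infty)$ | $[\frac52,3)$ | $[\frac73,\frac52)$ | $[\frac94,\frac73)$ | $2$ |
|---|---|---|---|---|---|
| $F_3(r)$ | $1$ | $\frac23$ | $\frac35$ | $\frac12$ | $\frac13$ |

## 9. Scope

In [1], histories do not record the loser's nomination. This does not affect our reachability results. Let $\varphi^+$ and $\varphi^-$ agree with $\varphi$ on plays that end within $N$ rounds, and pay 1 and 0 respectively on all other plays. For these payoffs, (1) follows by backward induction, with strategies that ignore losing nominations. Lemma 7 holds in either model. With its choice of $N$,

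$$\begin{aligned}\overline{\mathrm{val}}_\varphi(v;x,y)&\le\underline{\mathrm{val}}_{\varphi^+}(v;x+\varepsilon,y)\\&\le\overline{\mathrm{val}}_{\varphi^-}(v;x+2\varepsilon,y-\varepsilon)+3/h\\&\le\underline{\mathrm{val}}_\varphi(v;x+3\varepsilon,y-\varepsilon)+3/h .\end{aligned}$$

This yields Theorem 2 for reachability games without Martin's theorem, and the remaining proofs are unchanged.

Two questions remain open. Our algorithm is polynomial in $1/\varepsilon$ for each fixed graph but exponential in $k$, and we do not know whether a fully polynomial scheme exists. Also, when $(\star)$ fails, the value can fail to exist only at jumps of $V$, but we do not classify the jumps at which it fails.
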